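# A Short Proof of the Isoperimetric Guarantees for Underdamped Langevin Monte Carlo

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang, Chewi, Li, Balasubramanian and Erdogdu (2023) proved three complexity bounds for underdamped Langevin Monte Carlo (ULMC). They hold in KL divergence under strong log-concavity, in total variation under a log-Sobolev inequality, and in Rényi divergence of order below 2 under a Poincaré inequality. We give a short proof of all three, with the same assumptions, initialization and rates.

The discretization error is bounded by a single quantity, the time-averaged kinetic energy, whose exponential moment is computed at equilibrium. Under a log-Sobolev inequality, convergence of the diffusion follows from a one-step Harnack inequality. The argument also gives more: all three guarantees hold in Rényi divergence of every finite order.

## 1 Introduction

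Suppose that we want a sample from $\pi\propto e^{-U}$ on $\mathbb R^d$ and can evaluate $\nabla U$. A standard approach is to add a momentum variable and simulate the underdamped Langevin diffusion

$$
dx_t=v_t\,dt,\qquad dv_t=-\gamma v_t\,dt-\nabla U(x_t)\,dt+\sqrt{2\gamma}\,dB_t. \tag{ULD}
$$

This process preserves $\mu=\pi\otimes\rho$, where $\rho=\mathcal N(0,I_d)$. The ULMC algorithm holds the gradient fixed over steps of length $h$.

The paper [ZCLBE23] analyzed ULMC in information divergences without assuming a Lipschitz Hessian. Most of its proof controls the tails of the position. It uses matrix Grönwall estimates, an auxiliary confining potential, a second Girsanov comparison, and a step-by-step conditioning argument. Its KL theorem also needs entropic hypocoercivity and a log-Sobolev inequality for the law of the diffusion at each time. This suggests two questions.

1. *Can the Rényi discretization error be bounded without any estimate on the position?*
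2. *Can the KL, total variation and Rényi guarantees come from one argument?*

### 1.1 Contributions

The answer to both questions is yes.

- Proposition 8 bounds the discretization error in Rényi divergence. It implies the discretization bound of [ZCLBE23, §5.2] and has no logarithmic factors.
- Theorem 2 gives complexity $\widetilde O(\kappa^{3/2}d^{1/2}/\epsilon)$ in each Rényi order under a log-Sobolev inequality. It contains both the KL theorem and the total variation theorem of [ZCLBE23, §3.1].
- Theorem 5 contains the Poincaré theorem of [ZCLBE23, §3.2]. It removes the restriction to orders below 2, the blow-up as the order approaches 2, and the compact embedding assumption.

**Discretization through the kinetic energy.** A position increment is an integral of the momentum. At equilibrium the momentum is standard Gaussian, however heavy the tails of $\pi$ are. We therefore estimate under the stationary path law and change the initial law once, at the end.

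**Mixing from a Harnack inequality.** Girsanov's theorem gives a Harnack inequality for (ULD) over a time $L^{-1/2}$. Its logarithm says that the semigroup is dominated by an infimum convolution. A log-Sobolev inequality makes infimum convolution hypercontractive, so the semigroup is hypercontractive too.

**What is assumed.** No lemma of [ZCLBE23] is used, and every quantitative estimate on (ULD) is proved here. Beyond textbook facts, we cite one theorem on log-Sobolev inequalities (Theorem 11) and two facts on operator domains (Appendix B.2). The $L^2$ decay estimate, which [ZCLBE23] imports from [CLW23], is not new. We include its proof for completeness.

### 1.2 More Related Work

**Discretization.** Girsanov's theorem was applied to Langevin Monte Carlo in [Dal17], and in Rényi divergence in [CELSZ21]. The closest predecessor of Proposition 8 is the work of Lehec [Leh25], who simplified the analysis of [ZCLBE23] for total variation and Lipschitz gradients. Bounding increments by the momentum and comparing the momentum with equilibrium is his approach at the level of expectations. We carry it out for exponential moments and Hölder gradients.

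The exponential martingale of the Hamiltonian is classical (see [Wu01]), and averaging it with its time reversal is in the spirit of [LZ88]. A more elaborate local error framework, which gives KL bounds for many discretizations, is developed in [ACZ25].

**Harnack inequalities and hypercontractivity.** Dimension-free Harnack inequalities originate in [Wan97]. For (ULD) they are due to Guillin and Wang [GW12], and Lemma 12 uses their method of steering one trajectory onto another. Sharper versions appear in [ACZ25]. Wang [Wan17] combined such an inequality with a contractive coupling to obtain hypercontractivity. We replace the coupling by the theorem of Bobkov, Gentil and Ledoux [BGL01].

For convex $U$, Li and Lu [LL26] prove hypercontractivity at the faster, accelerated rate by a space-time log-Sobolev inequality, and deduce Rényi decay from it as we do. Without convexity, [Ma+21] gives entropy decay, and [LuL26] gives decay of order 2 at a rate depending on the initial divergence. We do not know of an earlier statement of Proposition 1.

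**Decay in $L^2$.** Lemma 4 is due to Cao, Lu and Wang [CLW23]. The proof in Appendix B.2 is that of Fan, Li and Lu [FLL26], based on [DMS15], with the Hessian growth case handled as in [CLW23].

### 1.3 Organization

Section 2 fixes the setting, Section 3 states the theorems, and Section 4 gives two examples. Section 5 outlines the argument and Section 6 concludes. Complete proofs are in Appendices A–D.

## 2 Background

### 2.1 Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. The symbols $\lesssim$ and $\asymp$ hide absolute constants. The symbols $\widetilde O$ and $\widetilde\Theta$ also hide logarithmic factors and constants depending on the Hölder exponent $s$.

### 2.2 Definitions and Assumptions

With $\underline t=\lfloor t/h\rfloor h$, the algorithm is

$$
dx_t=v_t\,dt,\qquad dv_t=-\gamma v_t\,dt-\nabla U(x_{\underline t})\,dt+\sqrt{2\gamma}\,dB_t. \tag{ULMC}
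$$

This equation is linear on each step, so it has a unique solution. Let $\mu_t$ and $\hat\mu_t$ be the laws at time $t$ of (ULD) and (ULMC), both started from $\mu_0$.

The Rényi divergence of order $q>1$ is

$$
\mathsf R_q(\nu\|\nu')=\frac1{q-1}\log\int\Big(\frac{d\nu}{d\nu'}\Big)^q d\nu'.
$$

It is nondecreasing in $q$ and satisfies the data processing inequality. Moreover, $2\,\mathsf{TV}^2\le\mathsf{KL}\le\mathsf R_q$ and $\chi^2=e^{\mathsf R_2}-1$.

The potential is **$(L,s)$-weakly smooth**, for $s\in(0,1]$, if $|\nabla U(x)-\nabla U(y)|\le L|x-y|^s$. It is **$L$-smooth** if this holds with $s=1$. We take $\nabla U$ to be locally Lipschitz throughout. This holds under the hypotheses of each theorem, and serves only to make (ULD) well posed.

The **log-Sobolev** and **Poincaré** inequalities are

$$
\operatorname{ent}_\pi(g^2)\le 2C_{\sf LSI}\,\mathbb E_\pi|\nabla g|^2, \tag{LSI}
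$$

$$
\operatorname{var}_\pi(g)\le C_{\sf PI}\,\mathbb E_\pi|\nabla g|^2. \tag{PI}
$$

An $m$-strongly convex potential satisfies (LSI) with $C_{\sf LSI}\asymp1/m$ [BGL14]. For an $L$-smooth potential we set $\kappa=C_{\sf LSI}L$. Then $\kappa\ge1$, since integration by parts and Cauchy–Schwarz give $1\le\operatorname{var}_\pi(x_1)\,\mathbb E_\pi\partial_{11}U\le C_{\sf LSI}L$.

Let $P_t$ be the semigroup of (ULD), and let $Jf(x,v)=f(x,-v)$. We use the standard reversibility up to a momentum flip [LRS10, §2.2]. It says that under the stationary law, $(x_{T-t},-v_{T-t})_{t\le T}$ is distributed as $(x_t,v_t)_{t\le T}$. In particular, the densities $f_t=d\mu_t/d\mu$ satisfy

$$
f_t=JP_tJf_0. \tag{2.1}
$$

As in [ZCLBE23], the following assumption controls the initialization.

**Assumption 1.** We have $\nabla U(0)=0$, $U(0)-\inf U=\widetilde O(d)$, and $\mathbb E_\pi|x|\le\mathfrak m=\widetilde O(d)$.

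## 3 Main Theorems

In the theorems below, $\epsilon\in(0,1]$ and

$$
\mu_0=\mathcal N(0,\varsigma I_d)\otimes\rho,\qquad \varsigma=(2L+\beta)^{-1}.
$$

Any $\beta\ge0$ is allowed, and it enters only through a logarithm. This covers the initialization of [ZCLBE23]. The conclusions remain valid if $h$ is decreased with $Nh$ held fixed.

### 3.1 Convergence under a Log-Sobolev Inequality

The continuous-time input is the following.

**Proposition 1 (Hypercontractivity).** *Let $U$ be $L$-smooth and let $\pi$ satisfy (LSI). Put*

$$
\tau=L^{-1/2},\qquad K=\frac{(7\sqrt L+2\gamma)^2}{\gamma\sqrt L},\qquad\theta=1+\frac1{K\kappa}.
$$

*Then $\|P_\tau f\|_{1+\theta(p-1)}\le\|f\|_p$ for all $p>1$. Consequently, for all $q>1$, $t\ge0$ and every initial law,*

$$
\mathsf R_q(\mu_t\|\mu)\le 2q\exp\Big(-\frac{\sqrt L\,t}{2K\kappa}\Big)\,\mathsf R_q(\mu_0\|\mu).
$$

Note that $K\ge1$ always, and $K\asymp1$ when $\gamma\asymp\sqrt L$.

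**Theorem 2 (Convergence under (LSI)).** *Let $U$ be $L$-smooth, and suppose that (LSI) and Assumption 1 hold. Let $q\ge2$ and $\gamma\asymp\sqrt L$. Then $\mathsf R_q(\hat\mu_{Nh}\|\mu)\le\epsilon^2$ for*

$$
h=\widetilde\Theta\Big(\frac{\epsilon}{q\,C_{\sf LSI}^{1/2}L\,d^{1/2}}\Big),\qquad N=\widetilde\Theta\Big(\frac{q\,\kappa^{3/2}d^{1/2}}{\epsilon}\Big).
$$

Taking $q=2$ gives the first two theorems of [ZCLBE23].

**Corollary 3 (Convergence in KL and TV).** *Under the same hypotheses, $\mathsf{KL}(\hat\mu_{Nh}\|\mu)\le\epsilon^2$ and $\mathsf{TV}(\hat\mu_{Nh},\mu)\le\epsilon$ after $N=\widetilde\Theta(C_{\sf LSI}^{3/2}L^{3/2}d^{1/2}/\epsilon)$ iterations. If $U$ is $m$-strongly convex, one can take*

$$
h=\widetilde\Theta\Big(\frac{\epsilon m^{1/2}}{Ld^{1/2}}\Big),\qquad N=\widetilde\Theta\Big(\frac{(L/m)^{3/2}d^{1/2}}{\epsilon}\Big).
$$

### 3.2 Convergence under a Poincaré Inequality

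**Assumption 2.** The potential is $C^2$ and bounded below, and one of the following conditions holds. The condition defines the constant $R$.

- (i) $U$ is convex, and $R=0$.
- (ii) $\nabla^2U\succeq-R^2I_d$.
- (iii) $\|\nabla^2U\|_{\rm op}\le\mathfrak L(1+|\nabla U|)$, and $R=\mathfrak L\sqrt d$. As in [CLW23], the growth constant is normalized so that $\mathfrak L\ge1$.

Up to an absolute constant, the rate used in [ZCLBE23] is

$$
\mathfrak q=\frac{\gamma}{1+C_{\sf PI}(R^2+\gamma^2)}.
$$

**Lemma 4 (Decay in $L^2$, after [CLW23]).** *Under (PI) and Assumption 2, there is an absolute constant $c\in(0,1]$ such that*

$$
\chi^2(\mu_t\|\mu)\le2e^{-c\mathfrak qt}\chi^2(\mu_0\|\mu).
$$

**Theorem 5 (Convergence under (PI)).** *Let $U$ be $(L,s)$-weakly smooth, and suppose that (PI) and Assumptions 1 and 2 hold. Let $q\ge2$ and $\gamma>0$. Then $\mathsf R_q(\hat\mu_{Nh}\|\mu)\le\epsilon^2$ for*

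$$
h=\widetilde\Theta\Big(\frac{\gamma^{1/(2s)}\,\epsilon^{1/s}\,\mathfrak q^{1/(2s)}}{q^{3/(2s)}L^{1/s}d^{1/2}(L\vee d)^{1/(2s)}}\Big),\qquad
N=\widetilde\Theta\Big(\frac{q^{1+3/(2s)}L^{1/s}d^{1/2}(L\vee d)^{1+1/(2s)}}{\gamma^{1/(2s)}\,\epsilon^{1/s}\,\mathfrak q^{1+1/(2s)}}\Big).
$$

*If $s=1$, then $L\vee d$ can be replaced by $d$.*

**Remark.** The third theorem of [ZCLBE23] concerns the order $2-\xi$, with an extra factor $\xi^{1/s}$ in $h$ and $\xi^{-1/s}$ in $N$. It follows from the case $q=2$ by monotonicity in the order.

## 4 Examples

**Example 6.** The potential $U(x)=\sqrt{1+|x|^2}$ is convex and 1-smooth, with $C_{\sf PI}=O(d)$ [Bob03]. With $\gamma\asymp d^{-1/2}$, Theorem 5 gives $N=\widetilde O(q^{5/2}d^3/\epsilon)$ for each $q\ge2$. The treatment in [ZCLBE23] is limited to $q<2$ and assumes a compact embedding.

**Example 7.** Let $U$ be an $L$-smooth bounded perturbation of a strongly convex function, satisfying Assumption 1. Then (LSI) holds by the Holley–Stroock principle [BGL14]. Theorem 2 gives KL and $\chi^2$ guarantees at the cost that [ZCLBE23] obtains for total variation.

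## 5 Proof Sketches

Both theorems follow from the weak triangle inequality

$$
\mathsf R_q(\hat\mu_T\|\mu)\le\tfrac32\,\mathsf R_{2q}(\hat\mu_T\|\mu_T)+\mathsf R_{2q-1}(\mu_T\|\mu),\qquad q\ge2, \tag{5.1}
$$

together with the initial bound $\mu_0\le e^D\mu$, where $D=\widetilde O(d+(1-s)L)$.

### 5.1 Continuous Time Results

Under (LSI), Proposition 1 controls the last term of (5.1). To prove it, we shift a trajectory by a deterministic cubic that vanishes to first order at time $\tau$. The Girsanov cost of this shift is bounded pathwise, which gives

$$
\log P_\tau f\le Q_{(p-1)/K}\big(\tfrac1p\log P_\tau f^p\big),
$$

where $Q$ denotes infimum convolution. Taking norms and applying [BGL01] completes the proof.

Under (PI), the bound $f_t\le e^D$ persists for all time. It converts the $\chi^2$ decay of Lemma 4 into decay of any order. The extra time needed is $O(qD/\mathfrak q)$, which for fixed $q$ is of the same order as the time Lemma 4 already requires.

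### 5.2 Discretization Analysis

**Proposition 8.** *Let $U$ be $(L,s)$-weakly smooth, let $T=Nh$, and let $\mu_0$ be any law with $\mathsf R_2(\mu_0\|\mu)<\infty$. Put*

$$
V=8\Big(d+\frac{\mathsf R_2(\mu_0\|\mu)}{1\vee\gamma T}\Big),\qquad\eta=\frac{L^2Th^{2s}V^s}{\gamma}.
$$

*If $q\ge2$ and $\eta\le q^{-2}$, then $\mathsf R_q(\hat\mu_T\|\mu_T)\le2q\eta$.*

The Girsanov cost is at most a constant times $L^2T(h^2W)^s/\gamma$, where $W=\frac1T\int_0^T|v_t|^2dt$. So it suffices to show that $\mathbb Ee^{W/V}\le e$.

**Remark.** The corresponding bound in [ZCLBE23] involves $\mathsf R_2(\mu_0\|\mu^{(a)})$. The measure $\mu^{(a)}$ reweights $\mu$ by a factor in $[0,1]$ that equals 1 on a set of measure at least $1/2$. Hence $\mu^{(a)}\le2\mu$, and $\mathsf R_2(\mu_0\|\mu)\le\mathsf R_2(\mu_0\|\mu^{(a)})+\log2$. Proposition 8 therefore implies that bound.

## 6 Conclusion

The guarantees of [ZCLBE23] follow from two applications of Girsanov's theorem, one comparing the algorithm with the diffusion and one comparing two starting points, together with the known $L^2$ decay in the Poincaré case. The same argument reaches every Rényi order. It does not improve the dependence on the condition number. In particular, the rate in Proposition 1 is not accelerated, and [LL26] is stronger for convex potentials.

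## Appendix A. Technical Lemmas

The first two lemmas are standard.

**Lemma 9 (Girsanov).** *Let $B$ be an $(\mathcal F_t)$-Brownian motion under $\mathbb P$, and let $u$ be progressively measurable. Put*

$$
A=\int_0^T|u_t|^2dt,\qquad M=\exp\Big(\int_0^Tu_t\cdot dB_t-\frac A2\Big),
$$

*and suppose that $\mathbb Ee^{A/2}<\infty$. Then $M\mathbb P$ is a probability measure that agrees with $\mathbb P$ on $\mathcal F_0$, and under it $B_t-\int_0^tu_r\,dr$ is a Brownian motion on $[0,T]$. For $q>1$:*

- *(a) $\mathbb EM^q\le(\mathbb Ee^{2q^2A})^{1/2}$.*
- *(b) If $A\le a$ almost surely, then $\mathbb EM^q\le e^{q(q-1)a/2}$.*

**Proof.** The first assertion is Girsanov's theorem under Novikov's condition. Define $M_\lambda$ like $M$, with $\lambda u$ in place of $u$. It is the terminal value of a positive local martingale, so $\mathbb EM_\lambda\le1$. Now

$$
M^q=M_{2q}^{1/2}\,e^{(q^2-q/2)A}=M_q\,e^{q(q-1)A/2}.
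$$

The first identity and Cauchy–Schwarz give (a). The second identity gives (b). ∎

**Lemma 10 (Weak triangle inequality [Mir17]).** *Inequality (5.1) holds.*

**Proof.** We may assume that the right side is finite. With $g=d\hat\mu_T/d\mu_T$, Cauchy–Schwarz gives

$$
\int(gf_T)^qd\mu=\int g^qf_T^{q-1}d\mu_T\le\Big(\int g^{2q}d\mu_T\Big)^{1/2}\Big(\int f_T^{2q-1}d\mu\Big)^{1/2}.
$$

Take logarithms, divide by $q-1$, and use $\frac{2q-1}{2(q-1)}\le\frac32$. ∎

We also use the following classical form of the log-Sobolev inequality.

**Theorem 11 ([BGL01, Theorem 2.1]).** *Let $\nu$ be an absolutely continuous probability measure on a Euclidean space, satisfying $\operatorname{ent}_\nu(g^2)\le2C\,\mathbb E_\nu|\nabla g|^2$. For bounded measurable $\varphi$ and $t>0$, let*

$$
Q_t\varphi(z)=\inf_{z'}\Big\{\varphi(z')+\frac{|z-z'|^2}{2t}\Big\}.
$$

*Then $\|e^{Q_t\varphi}\|_{L^{p+t/C}(\nu)}\le\|e^\varphi\|_{L^p(\nu)}$ for every $p>0$.*

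## Appendix B. Continuous-Time Results

### B.1 Hypercontractivity

Give $\mathbb R^{2d}$ the Euclidean norm $|(a,b)|_L^2=L|a|^2+|b|^2$.

**Lemma 12 (Harnack inequality, after [GW12]).** *Let $U$ be $L$-smooth. For bounded measurable $f\ge0$, $p>1$, and $z,w\in\mathbb R^{2d}$,*

$$
P_\tau f(z+w)\le\big(P_\tau f^p(z)\big)^{1/p}\exp\Big(\frac{K|w|_L^2}{2(p-1)}\Big).
$$

**Proof.** Write $w=(a,b)$ and $r=t/\tau$, and define

$$
y_t=(1-3r^2+2r^3)\,a+\tau r(1-r)^2\,b.
$$

Then $(y_0,\dot y_0)=w$ and $(y_\tau,\dot y_\tau)=0$. With $\ell=\sqrt L|a|+|b|\le\sqrt2\,|w|_L$, on $[0,\tau]$ we have

$$
|y_t|\le\ell/\sqrt L,\qquad|\dot y_t|\le2\ell,\qquad|\ddot y_t|\le6\sqrt L\,\ell.
$$

Let $(x_t,v_t)$ solve (ULD) from $z$. The process $(x_t+y_t,\,v_t+\dot y_t)$ starts at $z+w$ and ends at $(x_\tau,v_\tau)$. It solves (ULD) with $dB_t$ replaced by $dB_t-u_t\,dt$, where

$$
u_t=-\frac{\ddot y_t+\gamma\dot y_t+\nabla U(x_t+y_t)-\nabla U(x_t)}{\sqrt{2\gamma}}.
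$$

Since $|u_t|\le(7\sqrt L+2\gamma)\ell/\sqrt{2\gamma}$, we have $\int_0^\tau|u_t|^2dt\le K|w|_L^2$. Lemma 9 and uniqueness in law give

$$
P_\tau f(z+w)=\mathbb E[Mf(x_\tau,v_\tau)].
$$

Apply Hölder's inequality, and then Lemma 9(b) with exponent $p/(p-1)$. ∎

**Proof of Proposition 1.** By scaling and tensorization, $\mu$ satisfies a log-Sobolev inequality for the norm $|\cdot|_L$ with constant $\kappa\vee1=\kappa$.

First let $f$ be bounded between two positive constants, and put $\varphi=\frac1p\log P_\tau f^p$. Lemma 12 says that $\log P_\tau f\le Q_{(p-1)/K}\varphi$. Since $1+\theta(p-1)=p+\frac{p-1}{K\kappa}$, Theorem 11 and the invariance of $\mu$ give

$$
\|P_\tau f\|_{1+\theta(p-1)}\le\|e^\varphi\|_p=\Big(\int P_\tau f^p\,d\mu\Big)^{1/p}=\|f\|_p.
$$

For general $f$, apply this to $(|f|\wedge k)+1/k$ and let $k\to\infty$.

Now let $n=\lfloor t/\tau\rfloor$ and $r=1+(q-1)\theta^{-n}\le q$. Apply the last inequality $n$ times, and use (2.1) and the fact that $P_{t-n\tau}$ contracts $L^q(\mu)$. This gives $\|f_t\|_q\le\|f_0\|_r$. Hence

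$$
\mathsf R_q(\mu_t\|\mu)\le\frac q{q-1}\cdot\frac{r-1}r\,\mathsf R_r(\mu_0\|\mu)\le q\,\theta^{-n}\,\mathsf R_q(\mu_0\|\mu).
$$

Finally, $\theta\le2$ and $\log\theta\ge1/(2K\kappa)$, so $\theta^{-n}\le2e^{-\sqrt L\,t/(2K\kappa)}$. ∎

### B.2 Decay in $L^2$

This subsection reproves Lemma 4 following [FLL26]. A reader who accepts that lemma from the literature can skip it.

Let $\mathcal L$ be the generator of $P_t$ on $L^2(\mu)$, and let $\mathcal A=\nabla^*\nabla=-\Delta+\nabla U\cdot\nabla$ on $L^2(\pi)$. For $U\in C^2$ bounded below, $C_c^\infty$ is a core for $\mathcal L$ [GS16, Theorem 3.5], and $\mathcal A$ is essentially self-adjoint on $C_c^\infty$ [BKR97]. Here $\|\cdot\|=\|\cdot\|_2$, with the Frobenius norm for matrices, and $\alpha=1/C_{\sf PI}$.

**Proof of Lemma 4.** *Step 1: a Hessian bound.* We claim that for $\phi\in C_c^\infty(\mathbb R^d)$,

$$
\|\nabla^2\phi\|\lesssim\|\mathcal A\phi\|+R\|\nabla\phi\|. \tag{B.1}
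$$

Bochner's identity

$$
\|\nabla^2\phi\|^2=\|\mathcal A\phi\|^2-\int\nabla\phi\cdot\nabla^2U\,\nabla\phi\,d\pi
$$

settles cases (i) and (ii). In case (iii), put $a=\|\nabla\phi\|$, $b=\|\nabla^2\phi\|$, and $X=\big\||\nabla U||\nabla\phi|\big\|$. Integration by parts gives

$$
X^2=\int\operatorname{div}(|\nabla\phi|^2\nabla U)\,d\pi\le d\mathfrak L(a^2+aX)+2bX,
$$

so $X\le2b+2d\mathfrak La$. Bochner's identity then yields

$$
b^2\le\|\mathcal A\phi\|^2+\mathfrak L(a^2+aX)\le\|\mathcal A\phi\|^2+2\mathfrak Lab+3d\mathfrak L^2a^2,
$$

which implies (B.1).

*Step 2: a corrector.* For $f\in L^2(\mu)$, let $\bar f=\int f\,d\rho$, $f^\perp=f-\bar f$, and $\phi_f=(\alpha+\mathcal A)^{-1}\bar f$. The spectral theorem gives

$$
\|\mathcal A\phi_f\|\le\|\bar f\|,\qquad\|\nabla\phi_f\|\le\frac{\|\bar f\|}{2\sqrt\alpha}.
$$

If $f$ has mean zero, (PI) also gives $\langle\bar f,\mathcal A\phi_f\rangle\ge\frac12\|\bar f\|^2$. The bilinear form $\mathcal B(f,g)=\langle f,v\cdot\nabla\phi_g\rangle$ is bounded, and

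$$
|\mathcal B(f,f)|\le\frac{\|f^\perp\|\|\bar f\|}{2\sqrt\alpha}\le\frac{\|f\|^2}{4\sqrt\alpha}.
$$

For $f\in C_c^\infty(\mathbb R^{2d})$ and $\phi\in C_c^\infty(\mathbb R^d)$, we claim that

$$
\begin{aligned}
\langle f,\mathcal Lf\rangle&\le-\gamma\|f^\perp\|^2,\\
\mathcal B(f,\mathcal Lf)&\ge-\|f^\perp\|^2,\\
\langle\mathcal Lf,v\cdot\nabla\phi\rangle&\ge\langle\bar f,\mathcal A\phi\rangle-C\|f^\perp\|\big(\|\mathcal A\phi\|+(R+\gamma)\|\nabla\phi\|\big),
\end{aligned} \tag{B.2}
$$

where $C$ is an absolute constant.

The first line follows from $\langle f,\mathcal Lf\rangle=-\gamma\|\nabla_vf\|^2$ and the Gaussian Poincaré inequality.

For the second line, let $j=\int vf\,d\rho$ and $\psi=\phi_{\mathcal Lf}$. Then $\|j\|\le\|f^\perp\|$ and $\overline{\mathcal Lf}=-\nabla^*j$. Therefore

$$
\mathcal B(f,\mathcal Lf)=\langle j,\nabla\psi\rangle=-\alpha\|\psi\|^2-\|\nabla\psi\|^2.
$$

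This forces $\|\nabla\psi\|\le\|j\|$, and hence $\langle j,\nabla\psi\rangle\ge-\|j\|^2$.

For the third line, the formal adjoint of $\mathcal L$ satisfies

$$
\mathcal L^*(v\cdot\nabla\phi)=\mathcal A\phi-(v\cdot\nabla^2\phi\,v-\Delta\phi)-\gamma\,v\cdot\nabla\phi.
$$

The last two terms have zero $\rho$-mean, and their norms are $\sqrt2\|\nabla^2\phi\|$ and $\gamma\|\nabla\phi\|$. Now use (B.1).

By the core properties, (B.2) extends to all $f\in D(\mathcal L)$ and $\phi\in D(\mathcal A)$.

*Step 3: decay.* Let $f\in D(\mathcal L)$ have mean zero, and take $\phi=\phi_f$. Since $\gamma/\mathfrak q=1+(R^2+\gamma^2)/\alpha$, Young's inequality gives an absolute constant $C_1\ge1$ such that

$$
\mathcal B(\mathcal Lf,f)+\mathcal B(f,\mathcal Lf)\ge\tfrac14\|\bar f\|^2-C_1\frac\gamma{\mathfrak q}\|f^\perp\|^2.
$$

Set $\delta=\mathfrak q/C_1\le\gamma\wedge(\sqrt\alpha/2)$ and $E(f)=\|f\|^2-\delta\mathcal B(f,f)$. Then $\frac78\|f\|^2\le E(f)\le\frac98\|f\|^2$. Along $g=P_tf$,

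$$
\frac d{dt}E(g)\le-\gamma\|g^\perp\|^2-\frac\delta4\|\bar g\|^2\le-\frac\delta5E(g).
$$

Thus $\|P_tf\|^2\le2e^{-\delta t/5}\|f\|^2$. By density this holds for every mean-zero $f\in L^2(\mu)$. Take $f=Jf_0-1$ and use (2.1). ∎

## Appendix C. Discretization Analysis

Throughout this appendix, $(x_t,v_t)$ solves (ULD) and $W=\frac1T\int_0^T|v_t|^2dt$.

### C.1 The Kinetic Energy

**Lemma 13.** *With $V$ as in Proposition 8, $\mathbb Ee^{W/V}\le e$.*

**Proof.** Let $\mathbb E^*$ denote expectation for the stationary diffusion. We first show that

$$
\mathbb E^*e^{\lambda W/4}\le e^{\lambda d/2}\qquad\text{for }\lambda\in\{1,\gamma T\}. \tag{C.1}
$$

For $\lambda=1$, Jensen's inequality in time gives

$$
\mathbb E^*e^{W/4}\le\mathbb E_\rho e^{|v|^2/4}=2^{d/2}\le e^{d/2}.
$$

For $\lambda=\gamma T$, let $H_t=U(x_t)+|v_t|^2/2$. Itô's formula gives

$$
dH_t=\gamma(d-|v_t|^2)\,dt+\sqrt{2\gamma}\,v_t\cdot dB_t.
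$$

The stochastic exponential of $\sqrt{\gamma/2}\int v_t\cdot dB_t$ has mean at most 1. By the formula above, this says that

$$
\mathbb E^*\big[e^{(H_T-H_0)/2}\,e^{\gamma TW/4}\big]\le e^{\gamma Td/2}.
$$

Reversing time and flipping the momentum preserves the stationary law and $W$, and changes the sign of $H_T-H_0$. Average the two resulting inequalities and use $\cosh\ge1$. This proves (C.1).

Now take $\lambda=1\vee\gamma T$, and write $\mathsf R_2=\mathsf R_2(\mu_0\|\mu)$. The path law started from $\mu_0$ has density $f_0(x_0,v_0)$ with respect to the stationary path law. By Cauchy–Schwarz and (C.1),

$$
\mathbb Ee^{\lambda W/8}\le\|f_0\|_2\,\big(\mathbb E^*e^{\lambda W/4}\big)^{1/2}\le e^{\mathsf R_2/2+\lambda d/4}.
$$

Since $V=8(\lambda d+\mathsf R_2)/\lambda$, the lemma follows from Jensen's inequality with the power $1/(\lambda d+\mathsf R_2)\le1$. ∎

The case $\lambda=1$ alone suffices for Theorem 2, and for Theorem 5 when $s=1$ or $L\lesssim d$. The other case keeps the factor $d^{1/2}$ in Theorem 5 from becoming $(L\vee d)^{1/2}$.

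### C.2 Completing the Discretization Proof

**Proof of Proposition 8.** Apply Lemma 9 with

$$
u_t=\frac{\nabla U(x_t)-\nabla U(x_{\underline t})}{\sqrt{2\gamma}}.
$$

On each step, $|x_t-x_{\underline t}|^2\le h\int_{\underline t}^{\underline t+h}|v_r|^2dr$. Hence $\frac1T\int_0^T|x_t-x_{\underline t}|^2dt\le h^2W$. Weak smoothness and the concavity of $r\mapsto r^s$ give

$$
A\le\frac{L^2T}{2\gamma}(h^2W)^s=\frac\eta2\Big(\frac WV\Big)^s\le\frac\eta2\Big(1+\frac WV\Big).
$$

Because $q^2\eta\le1$, Jensen's inequality and Lemma 13 yield

$$
\mathbb Ee^{2q^2A}\le e^{q^2\eta}\big(\mathbb Ee^{W/V}\big)^{q^2\eta}\le e^{2q^2\eta}.
$$

In particular, Novikov's condition holds. We have

$$
dv_t=-\gamma v_t\,dt-\nabla U(x_{\underline t})\,dt+\sqrt{2\gamma}\,(dB_t-u_t\,dt),
$$

so under $M\mathbb P$ the process solves (ULMC) with initial law $\mu_0$. By data processing and Lemma 9(a),

$$
\mathsf R_q(\hat\mu_T\|\mu_T)\le\frac{\log\mathbb EM^q}{q-1}\le\frac{q^2\eta}{q-1}\le2q\eta.\qquad∎
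$$

## Appendix D. Proof of the Main Results

We begin with a routine initialization estimate, similar to those in [CELSZ21].

**Lemma 14.** *Under weak smoothness and Assumption 1, $\mu_0\le e^D\mu$ for some $D\ge1$ with $D=\widetilde O(d+(1-s)L)$.*

**Proof.** Normalize $\inf U=0$, and let $Z=\int e^{-U}$. By Markov's inequality, the ball of radius $2\mathfrak m$ carries at least half of $\pi$. Hence $Z\le2(4\mathfrak m)^d$. Weak smoothness and Young's inequality give

$$
U(x)\le U(0)+\frac{L|x|^{1+s}}{1+s}\le U(0)+\frac{L|x|^2}2+\frac{(1-s)L}2.
$$

The density of $\mathcal N(0,\varsigma I_d)$ is at most $\varsigma^{-d/2}e^{-|x|^2/(2\varsigma)}$, and $1/\varsigma\ge L$. Therefore

$$
\log f_0\le U(0)+\frac{(1-s)L}2+\log2+d\log\frac{4\mathfrak m}{\sqrt\varsigma}.\qquad∎
$$

The two theorems share their last step. Suppose that $T$ satisfies

$$
\mathsf R_{2q-1}(\mu_T\|\mu)\le\epsilon^2/2, \tag{D.1}
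$$

and choose an integer $N$ so that $h=T/N$ satisfies

$$
h\le V^{-1/2}\Big(\frac{\gamma\epsilon^2}{12q^2L^2T}\Big)^{1/(2s)}. \tag{D.2}
$$

Then $\eta\le\epsilon^2/(12q^2)\le(2q)^{-2}$, so Proposition 8 applies at order $2q$. By (5.1),

$$
\mathsf R_q(\hat\mu_T\|\mu)\le6q\eta+\epsilon^2/2\le\epsilon^2.
$$

It remains to choose $T$ and to bound $V$.

### D.1 Log-Sobolev Inequality

**Proof of Theorem 2.** Here $s=1$, so $D=\widetilde O(d)$ and $V\le8(d+D)=\widetilde O(d)$. Every Rényi divergence of $\mu_0$ from $\mu$ is at most $D$. By Proposition 1, (D.1) holds for

$$
T=\frac{2K\kappa}{\sqrt L}\log\frac{8qD}{\epsilon^2}=\widetilde\Theta\big(C_{\sf LSI}\sqrt L\big).
$$

With $\gamma\asymp\sqrt L$, condition (D.2) allows $h=\widetilde\Theta\big(\epsilon/(qC_{\sf LSI}^{1/2}Ld^{1/2})\big)$. Then $N=T/h=\widetilde\Theta(q\kappa^{3/2}d^{1/2}/\epsilon)$. ∎

### D.2 Poincaré Inequality

**Proof of Theorem 5.** By (2.1), $0\le f_T\le e^D$. Let $p=2q-1$. Taylor's formula at 1 gives

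$$
f_T^p\le1+p(f_T-1)+\frac{p(p-1)}2\,e^{(p-2)D}(f_T-1)^2.
$$

Integrate against $\mu$, and use $\log(1+x)\le x$, Lemma 4, and $\chi^2(\mu_0\|\mu)\le e^D$. We obtain

$$
\mathsf R_p(\mu_T\|\mu)\le\frac p2\,e^{(p-2)D}\chi^2(\mu_T\|\mu)\le2q\,e^{2qD-c\mathfrak qT}.
$$

Thus (D.1) holds for

$$
T=\frac{2qD+\log(4q/\epsilon^2)}{c\,\mathfrak q}.
$$

Since $c\mathfrak q\le\gamma$, we have $\gamma T\ge D\ge\mathsf R_2(\mu_0\|\mu)$, and so $V\le16d$.

By Lemma 14 we may take $D=\widetilde\Theta(L\vee d)$, or $D=\widetilde\Theta(d)$ when $s=1$. Then $T=\widetilde\Theta(qD/\mathfrak q)$. Substituting this into (D.2) and $N=T/h$ gives the stated values of $h$ and $N$. ∎
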